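\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newcommand{\Hi}{{\cal H}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\gR}{{\sf R}}
\newcommand{\gT}{{\sf T}}
\newcommand{\gF}{{\sf F}}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.} \slshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\sl Proof.} }{\hfill$\square$\par\medskip}

\title{\bf Bipartite entanglement of bosons with fluctuating particle number:
when partial transposition is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider bosons in $M$ modes whose total number ranges over an arbitrary set $S$.
For every bipartition of the modes, and for both incoherent and coherent number
fluctuations, we determine the sets $S$ for which positivity under partial transposition is
equivalent to separability. For one mode against the rest, the equivalence known at fixed
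particle number extends to mixtures of any three particle numbers and fails for four
consecutive ones. The coherent case follows from a general result: a classification of all
subsets of a product basis whose span supports no entangled state with positive partial transpose.
\end{abstract}

\section{Introduction}

Deciding whether a mixed state is entangled is a basic problem of quantum theory, and partial
transposition is the simplest general tool for it \cite{Review}. A separable state has a positive
partial transpose (it is PPT) \cite{Peres}. The converse holds in dimensions $2\times2$ and
$2\times3$ \cite{Woronowicz,HHH96} and fails in all larger ones \cite{PH97}. In many-body systems
the test can therefore be conclusive only when some physical constraint restricts the states.

For identical bosons, where entanglement refers to a splitting of the modes \cite{Report}, such a
constraint is provided by the particle number. Benatti, Floreanini and Marzolino \cite{BFM} showed
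that a PPT state of exactly $N$ bosons is block diagonal in the number of particles held by each
party. They also showed that, when one party holds a single mode, PPT is equivalent to separability
for all $N$ and $M$. The resulting geometry of states was studied in \cite{BFM2}, and the same
mechanism works for any additive observable with a sharp value \cite{Ma,Bernal}.

These results need a sharp particle number. For incoherent mixtures of different numbers one can
test each sector on its own \cite{BFM,Ma}, but this does not decide separability of the mixture,
since a separable state can have entangled sectors. For coherent fluctuations, only continuity
considerations are offered in \cite{BFM}. On the other side, PPT entangled states are known among the
number conserving states of an atom and a field mode \cite{Quesada}, among non-Gaussian two-mode
states \cite{Steinhoff}, and among sparse states built from graphs \cite{Lockhart,Singh}. Singh
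\cite{Singh} also obtained an acyclicity condition under which PPT implies separability, for states
invariant under $U\otimes\overline U$ for all diagonal unitaries $U$. To our knowledge, it has not been determined
which number fluctuations are compatible with an exact partial transposition test.

In the following we answer this question for every mode bipartition and every set $S$ of allowed
particle numbers. For incoherent fluctuations the answer is governed by the three-term arithmetic
progressions in $S$ ({\sl Propositions 1} and {\sl 2}). For coherent ones ({\sl Proposition 4}) it
follows from an extension of the $2\times3$ theorem to arbitrary supports in a product basis
({\sl Proposition 3}). As an illustration, if $S$ consists of $w$ consecutive integers, all at
least $4$, the test is necessary and sufficient precisely in the following cases:
\begin{center}
\begin{tabular}{l|c|c}
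bipartition & incoherent & coherent\\ \hline
one mode against one & $w\le3$ & $w\le2$\\
one mode against two or more & $w\le3$ & $w=1$\\
two or more modes on each side & never & never
\end{tabular}
\end{center}
The results of \cite{BFM} correspond to $w=1$.

\section{Entanglement and number fluctuations}

We split the $M$ modes into groups of $m$ and $n=M-m$, with $1\le m\le n$. The Fock spaces of the
two groups are $\bigoplus_k A_k$ and $\bigoplus_l B_l$, where $k$ and $l$ count particles and
\begin{equation}
\dim A_k=\binom{k+m-1}{k}\ ,\qquad \dim B_l=\binom{l+n-1}{l}\ .
\end{equation}
The two commuting algebras of local operators act on the two factors of the total Fock space. The
algebraic notion of separability of \cite{BFM}, with limits allowed, then takes the following form.

\begin{stat}{Definition 1}
A state is separable if it is a trace norm limit of convex combinations of product states of the two
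groups of modes. Otherwise it is entangled.
\end{stat}

States are left unnormalized unless we say otherwise. We abbreviate $|\psi\rangle\langle\psi|$ to
$[\psi]$, and write $\tilde\rho$ for the transpose of $\rho$ on the first party in the Fock basis.

The product states in {\sl Definition 1} need not have a definite particle number. Requiring this
gives a stricter notion, which reduces to separability of each sector \cite{BFM,Ma}. The two notions
differ: the two-mode state $[00]+[01+10]+[11]$ is separable, although its one-particle component is
entangled \cite{Verstraete,Ma}.

Let $\hat N$ be the total number operator. For a nonempty set $S$ of non-negative integers, finite or
not, put $\Hi_S=\bigoplus_{k+l\in S}A_k\otimes B_l$.

\begin{stat}{Definition 2}
For a given bipartition, $S$ is {\rm incoherently exact} if every PPT state supported on $\Hi_S$ and
commuting with $\hat N$ is separable. It is {\rm coherently exact} if every PPT state supported on
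$\Hi_S$ is separable.
\end{stat}

Both properties pass to subsets of $S$, and the second implies the first. In proving separability we
may work in finite dimension. Indeed, projecting each party on at most $K$ particles preserves the PPT
property, the support condition and commutation with $\hat N$, and the projected states converge in
trace norm as $K\to\infty$.

We use three published facts. PPT states in dimensions $2\times2$ and $2\times3$ are separable
\cite{Woronowicz,HHH96}. There is a PPT entangled state in dimension $2\times4$ \cite{PH97}. Finally,
the $3\times3$ state
\begin{equation}
\chi=2\sum_{i,j=0}^2|i,i\rangle\langle j,j|+\sum_{i=0}^2\big(4\,[i,i+1]+[i+1,i]\big)\ ,
\label{chi}
\end{equation}
with indices modulo $3$, is PPT and entangled \cite{HHH99}. Note also that if $\rho$ is PPT and
entangled, then so is $\tilde\rho$.

\section{States with restricted support}

Consider any bipartite system with a fixed orthonormal product basis $|i,j\rangle$. We call
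$u=(i,j)$ a {\sl cell}, with row $i$ and column $j$. For a set $G$ of cells, $\Hi_G$ denotes their
span. A {\sl rectangle} of $G$ is a product set $I\times J\subset G$.

If $\rho$ is PPT and supported on $\Hi_G$, the $2\times2$ principal minors of $\rho$ and $\tilde\rho$
give the selection rule
\begin{equation}
\langle i,j|\rho|i',j'\rangle\neq0\quad\Longrightarrow\quad \{i,i'\}\times\{j,j'\}\subset G\ .
\label{rule}
\end{equation}
Most of our examples are real matrices. For these, partial transposition leaves unchanged the entries
between two cells of one row or one column. It moves an entry between opposite corners of a $2\times2$
rectangle to the other two corners.

Entanglement will be certified by the next lemma. It is a variant of the comparison matrix test of
\cite{Singh}, in which entries of $\rho$ and of $\tilde\rho$ are combined in a single graph. We write
$\|\gF\|$ for the largest eigenvalue of the adjacency matrix of a graph $\gF$. This is $2$ for a cycle and
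$2\cos\frac{\pi}{p+1}$ for a path with $p$ vertices.

\begin{stat}{Lemma 1}
Let $\rho$ be separable and supported on $\Hi_G$, with $G$ finite, and let $\gF$ be a graph whose vertices
are cells of $G$. Suppose that $\rho_{uu}=\lambda$ at every vertex of $\gF$, and that $|\rho_{uv}|=1$ or
$|\tilde\rho_{uv}|=1$ on every edge. Then
\begin{equation}
\|\gF\|\le\lambda\,\Lambda\ ,
\label{test}
\end{equation}
where $\Lambda$ is the largest norm of a subgraph induced by $\gF$ on a rectangle of $G$. In particular,
$\|\gF\|\le\lambda$ if no rectangle contains three vertices of $\gF$.
\end{stat}

\begin{pf}
Write $\rho=\sum_z[z]$ with product vectors $z$. Each $z$ lies in $\Hi_G$, so its nonzero coordinates
$z_u$ fill a rectangle of $G$. Both $|\rho_{uv}|$ and $|\tilde\rho_{uv}|$ are at most
$\sum_z|z_u||z_v|$. If $c\ge0$ is a unit eigenvector for the eigenvalue $\|\gF\|$, then, summing over edges $uv$,
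\[
\|\gF\|=2\sum_{uv}c_uc_v\le\sum_z2\sum_{uv}c_u|z_u|\,c_v|z_v|
\le\Lambda\sum_z\sum_uc_u^2|z_u|^2=\Lambda\lambda\ .
\]
A graph with at most two vertices has norm at most $1$, which gives the last statement.
\end{pf}

We shall also need the real symmetric $L\times L$ matrix $C$, $L\ge4$, whose nonzero entries on and above
the diagonal are
\begin{equation}
C_{rr}=2\cos(\pi/L)\ ,\qquad C_{r,r+1}=-1\quad(1\le r<L)\ ,\qquad C_{1L}=1\ .
\label{C}
\end{equation}
Its eigenvectors are $(\zeta^r)_r$ with $\zeta^L=-1$, with eigenvalues
$2\cos(\pi/L)-2\,{\rm Re}\,\zeta\ge0$. Thus $C$ is positive, its graph is a cycle, and its diagonal
entries are smaller than $2$.

\section{The partial transposition criterion: incoherent fluctuations}

We decompose operators into blocks labelled by the {\sl points} $(k,l)$, that is, by the subspaces
$A_k\otimes B_l$. A {\sl progression} is a triple $(s-d,s,s+d)$ of non-negative integers with $d\ge1$; we
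call $s$ its centre and $d$ its step. Its {\sl squares} are the sets of points
\begin{equation}
Q=\{k,k+d\}\times\{l,l+d\}\ ,\qquad k+l=s-d\ ,\quad k,l\ge0\ .
\label{square}
\end{equation}
Each square of a progression contained in $S$ contributes one edge to each of two graphs,
\begin{equation}
\gR:\ \ \{(k+d,l),\,(k,l+d)\}\ ,\qquad\qquad \gT:\ \ \{(k,l),\,(k+d,l+d)\}\ .
\end{equation}
The vertices of $\gR$ and $\gT$ are by definition the endpoints of their edges.

Let $\rho$ be PPT, supported on $\Hi_S$ and commuting with $\hat N$. By (\ref{rule}), its off-diagonal
blocks lie on edges of $\gR$, and those of $\tilde\rho$ lie on edges of $\gT$. If $S$ contains no
progression, $\rho$ is block diagonal; for $S=\{N\}$ this is the structure found in \cite{BFM}. In
general coherences survive, and a separable decomposition has to be constructed.

We begin with a single square for $m=1$. This is a qubit coupled to a system of arbitrarily large
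dimension, so the $2\times3$ theorem does not apply. We use instead a device from operator space theory,
which makes two factorizations of one tensor compatible by a diagonal rescaling \cite{Oikhberg,Pisier}.

\begin{stat}{Lemma 2}
Let $U,V$ be finite dimensional Hilbert spaces. Let $Y_0,Y_1$ act on $U$, let $Z_0,Z_1$ act on $V$, and let
$X:V\to U$. If
\begin{equation}
\begin{pmatrix}Y_1&X\\X^\dagger&Z_0\end{pmatrix}\ge0\ ,\qquad
\begin{pmatrix}Y_0&X\\X^\dagger&Z_1\end{pmatrix}\ge0\ ,
\label{two}
\end{equation}
then the following operator on $\mathbb C^2\otimes(U\oplus V)$ is separable:
\begin{equation}
[0]\otimes(Y_0\oplus Z_0)+[1]\otimes(Y_1\oplus Z_1)
+|1\rangle\langle0|\otimes X+|0\rangle\langle1|\otimes X^\dagger\ .
\label{qubit}
\end{equation}
\end{stat}

\begin{pf}
Let $r$ be the rank of $X$; the case $r=0$ is trivial. By the first inequality,
$X=Y_1^{1/2}KZ_0^{1/2}$, where $K=Y_1^{-1/2}XZ_0^{-1/2}$ (inverses on the supports) is a contraction of
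rank $r$. The singular value decomposition of $K$ then gives matrices $\Phi,\Psi$ with $r$ columns such that
\[
X=\Phi\Psi^\dagger\ ,\qquad \Phi\Phi^\dagger\le Y_1\ ,\qquad \Psi\Psi^\dagger\le Z_0\ .
\]
In the same way, the second inequality gives $X=\Phi'\Psi'^\dagger$ with
$\Phi'\Phi'^\dagger\le Y_0$ and $\Psi'\Psi'^\dagger\le Z_1$.

Both $\Phi$ and $\Phi'$ are injective and have the same range as $X$. Hence $\Phi'=\Phi\gamma$ and
$\Psi'^\dagger=\gamma^{-1}\Psi^\dagger$ for an invertible $r\times r$ matrix $\gamma$. Write
$\gamma=W\,{\rm diag}(t_j)\,W'^\dagger$ with $W,W'$ unitary and $t_j>0$, and let $\phi_j$, $\psi_j$ be the
columns of $\Phi W$, $\Psi W$. The columns of $\Phi'W'$, $\Psi'W'$ are then $t_j\phi_j$, $\psi_j/t_j$.
Therefore $X=\sum_j|\phi_j\rangle\langle\psi_j|$ and
\begin{equation}
\sum_j[\phi_j]\le Y_1\ ,\quad \sum_j[\psi_j]\le Z_0\ ,\quad
\sum_jt_j^2[\phi_j]\le Y_0\ ,\quad \sum_jt_j^{-2}[\psi_j]\le Z_1\ .
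\label{four}
\end{equation}
Average the projectors on the product vectors
$(t_j|0\rangle+\omega|1\rangle)\otimes(\phi_j+\omega\psi_j/t_j)$ over the three cube roots of unity
$\omega$. The result is the separable operator
\[
t_j^2\,[0,\phi_j]+\big[\,|1,\phi_j\rangle+|0,\psi_j\rangle\big]+t_j^{-2}\,[1,\psi_j]\ .
\]
The sum of these operators over $j$ reproduces the terms of (\ref{qubit}) containing $X$. By (\ref{four}), the
remainder is $[0]\otimes D_0+[1]\otimes D_1$ with $D_0,D_1\ge0$, which is separable too.
\end{pf}

The squares can be treated one at a time exactly when they overlap in a simple enough way.

\begin{stat}{Proposition 1}
Consider one mode against any number $n\ge1$ of modes. A set $S$ is incoherently exact if and only if
$\gR$ and $\gT$ have no cycles and no common vertex. Equivalently, the following three conditions hold:
\begin{itemize}
\item[(i)] the graph on $S$ that joins $a\ne c$ when $(a+c)/2\in S$ has no cycle;
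\item[(ii)] for each $s\in S$, the graph on $\{0,\ldots,s\}$ that joins $k\neq k'$ when both
$s\pm|k-k'|$ belong to $S$ has no cycle;
\item[(iii)] if $s$ is the centre of a progression in $S$ of step $d$, then $s$ is not the smallest term
of a progression in $S$, and it is the largest term of one of step $e$ only if $d+e>s$.
\end{itemize}
\end{stat}

\begin{pf}
{\sl Equivalence of the two formulations.} Edges of $\gT$ preserve $\delta=l-k$. At fixed $\delta$,
$\gT$ is, up to isolated vertices, the graph in (i) restricted to the numbers $s\ge|\delta|$ with the parity of
$\delta$. The values $\delta=0,1$ give that whole graph, so (i) says that $\gT$ has no cycle.
Edges of $\gR$ preserve $k+l$, and (ii) says that $\gR$ has no cycle.

A point with $k+l=s$ is a vertex of $\gR$ when $\max(k,l)\ge d$ for some step $d$ with centre $s$. It is a
vertex of $\gT$ when $s$ is the smallest term of a progression, or when $s$ is the largest term of one of step
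$e$ and $\min(k,l)\ge e$. In the first case $(s,0)$ is a common vertex whenever $s$ is a centre. In the
second, a common vertex requires $d+e\le s$, and then $(s-e,e)$ is one, because $s\ge2e$. So (iii) says that
there is no common vertex.

\smallskip
{\sl Sufficiency.} We prove slightly more:
\begin{quote}
$(*)$ every PPT state whose off-diagonal blocks lie on edges of $\gR$ is separable.
\end{quote}
After truncation the graphs are finite forests. A positive block matrix whose off-diagonal blocks lie on the edges of a forest
is a sum of positive matrices, one on the two ends of each edge, and a positive block diagonal
remainder (compare \cite{Agler}). Indeed, if $u$ is a leaf attached to $v$, subtract
\[
\begin{pmatrix}\rho_{uu}&\rho_{uv}\\ \rho_{vu}&\rho_{vu}\rho_{uu}^{-1}\rho_{uv}\end{pmatrix}\ge0\ ,
\]
with the inverse taken on the support. What remains is a Schur complement, hence positive, and its other
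off-diagonal blocks are unchanged, so one can iterate.

Applying this to $\rho$ with $\gR$ and to $\tilde\rho$ with $\gT$ gives
\[
\rho=\sum_Q\sigma_Q+D\ ,\qquad \tilde\rho=\sum_Q\sigma'_Q+D'\ ,
\]
with sums over squares. Since every $A_k$ is one-dimensional, $\rho$ and $\tilde\rho$ have the same diagonal
blocks. For the same reason $\sigma_Q$ and $\sigma'_Q$ have the same off-diagonal block $X:B_{l+d}\to B_l$,
so they are two matrices as in (\ref{two}). Let $\rho_Q$ be $\sigma_Q$ plus the two diagonal blocks of
$\sigma'_Q$. It has the form (\ref{qubit}) and is separable by {\sl Lemma 2}.

The difference $\rho-\sum_Q\rho_Q$ is block diagonal. As the two graphs have no common vertex, it equals $D$ at
the vertices of $\gR$, $D'$ at those of $\gT$, and $\rho$ elsewhere. It is thus a sum of terms $[k]\otimes E$ with
$E\ge0$, and $\rho$ is separable.

\smallskip
{\sl Necessity.} Leaving modes empty, we may take $n=1$, so that points are cells. Each state below is
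supported on corners of squares, and has off-diagonal entries only on edges of $\gR$. It is therefore supported on
$\Hi_S$ and commutes with $\hat N$.

Suppose that $\gR$ has a cycle of length $L$. Its vertices lie in distinct rows and distinct columns. Relabel these so
that the vertices are $(r,r)$, with $r$ modulo $L$; the other corners of the squares involved are $(r,r\pm1)$. If
$L=3$, take the state $\chi$ of (\ref{chi}). If $L\ge4$, take, as in \cite{Singh},
\[
\rho=\sum_{r,r'}C_{rr'}|r,r\rangle\langle r',r'|+\sum_r\big([r,r+1]+[r+1,r]\big)\ge0\ .
\]
The non-diagonal blocks of $\tilde\rho$ are
$\left(\begin{smallmatrix}1&\pm1\\ \pm1&1\end{smallmatrix}\right)$, so $\rho$ is PPT. A rectangle of its
support contains two vertices of the cycle only if they are consecutive, and so never three. Since
$2>2\cos(\pi/L)$, $\rho$ is entangled by {\sl Lemma 1}. If $\gT$ has a cycle, make the same construction on
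that cycle and take the partial transpose of the result.

Suppose next that a point $u$ lies on the $\gR$-edge of a square $Q_1$ and on the $\gT$-edge of a square
$Q_2$; then $Q_1\ne Q_2$. Assume first that $Q_1\cap Q_2=\{u\}$. Let $\rho$ have entries $1$ on the diagonal at the seven corners and on the two
$\gR$-edges, and $0$ elsewhere. The two $\gR$-edges are disjoint, and so are the two $\gT$-edges, so
$\rho,\tilde\rho\ge0$. Let $v_i$ be the corner of $Q_i$ opposite to $u$, and let $\gF$ be the path
$v_1,u,v_2$. No rectangle of $Q_1\cup Q_2$ contains both $v_1$ and $v_2$. As $\|\gF\|=\sqrt2>1$, $\rho$ is
entangled.

Otherwise the squares share two rows or two columns, and hence have the same step $d$. If $s$ is the particle number
at $u$, then $S$ contains $s-d$, $s$, $s+d$ and one of $s\pm2d$. So it contains four terms
$a,a+d,a+2d,a+3d$. Writing $ij$ for the Fock vector $|id,\,a+jd\rangle$, put
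\begin{align}
\rho_4&=[00]+[01+10]+[02+11]+[11+20]+[12]+[21]\ ,\label{rho4}\\
\tilde\rho_4&=[00+11]+[01+12]+[10+21]+[11]+[02]+[20]\ .\nonumber
\end{align}
Let $\gF$ be the path $12,\,01,\,10,\,21$, for which $\lambda=1$. The cell $22$ is absent, so no rectangle
contains both ends of $\gF$, and $\Lambda\le\sqrt2$. But $\|\gF\|=(1+\sqrt5)/2>\sqrt2$, so $\rho_4$ is
entangled.
\end{pf}

\begin{stat}{Corollary 1}
For one mode against the rest, a mixture of states with at most three different particle numbers is separable
if and only if it is PPT. The equivalence fails on every set containing four numbers in arithmetic progression.
If $\max S\le3\min S$, then $S$ is incoherently exact if and only if {\rm(i)} holds and the centre of each
progression in $S$ belongs to no other progression in $S$.
\end{stat}

\begin{pf}
If no centre belongs to a second progression, the graphs in (ii) are unions of paths and (iii) holds.
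A set of at most three numbers contains at most one progression, so it also satisfies (i). The second claim follows from
(\ref{rho4}).

If $\max S\le3\min S$, every step $d$ with centre $s$ obeys $s+d\le3(s-d)$, that is, $d\le s/2$. Two such steps
$d\neq e$ would give the cycle $0,d,d+e,e$ in (ii). A progression with largest term $s$ has step $e\le s/2$, so the
exception in (iii) cannot occur.
\end{pf}

For $m\ge2$ only very few particles are allowed. Put $N_*=3$ for $(m,n)=(2,2)$, $N_*=2$ for
$(m,n)=(2,3)$, and $N_*=1$ in all other cases.

\begin{stat}{Proposition 2}
For $m\ge2$, a set $S$ is incoherently exact if and only if $S\subset\{0,\ldots,N_*\}$ and $S$ contains no
progression.
\end{stat}

\begin{pf}
Under these conditions a PPT state is block diagonal. Each block is a local projection of the state, hence PPT.
For $k+l\le N_*$, the space $A_k\otimes B_l$ has a one-dimensional factor or has dimension at most $6$, so
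each block is separable.

Conversely, if $N\in S$ and $N>N_*$, then $A_1\otimes B_{N-1}$ contains a $2\times4$ or a $3\times3$ system.
If $a,a+d,a+2d\in S$, choose Fock vectors $|0\rangle\in A_0$ and $|1\rangle,|2\rangle\in A_d$ for the first
party, and $|0\rangle\in B_a$ and $|1\rangle,|2\rangle\in B_{a+d}$ for the second. The PPT entangled state
$\tilde\chi$ is then supported on $\Hi_S$. It commutes with $\hat N$, because it only couples $|i,j\rangle$ to
$|j,i\rangle$.
\end{pf}

\section{The partial transposition criterion: coherent fluctuations}

Without commutation with $\hat N$, the only constraint is the support. We solve this problem for an
arbitrary countable set $G$ of cells in any bipartite system. Regard $G$ as a bipartite graph whose vertices
are the rows and columns and whose edges are the cells. A full $p\times q$ system is then the complete
bipartite graph $K_{p,q}$, which we do not distinguish from $K_{q,p}$. A {\sl dumbbell} consists of two $4$-cycles
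that either have exactly one common vertex, or are disjoint and joined by a path.

\begin{stat}{Proposition 3}
The following are equivalent:
\begin{itemize}
\item[(a)] every PPT state supported on $\Hi_G$ is separable;
\item[(b)] $G$ contains no $K_{2,4}$, no cycle of length at least $6$ and no dumbbell as a (not necessarily induced)
subgraph;
\item[(c)] in each connected component of $G$, the edges lying on cycles, if there are any, form a single
$K_{2,2}$ or a single $K_{2,3}$.
\end{itemize}
\end{stat}

\begin{pf}
(a)$\Rightarrow$(b). We need a PPT entangled state on each of the three kinds of graph. For $K_{2,4}$ one is
given in \cite{PH97}.

Let $u_1,\ldots,u_L$ be the consecutive cells of a cycle with $L\ge6$, and put
$\rho=\sum C_{rr'}|u_r\rangle\langle u_{r'}|$. Consecutive cells share a row or a column, so
$\tilde\rho=\rho\ge0$. A rectangle of the cycle has at most two cells, and {\sl Lemma 1} shows that $\rho$ is
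entangled.

In a dumbbell with $4$-cycles $Q_1,Q_2$, let $u_1,\ldots,u_{L-1}$ be the cells of the joining path, with $L=1$
in the case of a common vertex. Choose cells $u_0\in Q_1$ and $u_L\in Q_2$ incident to the respective ends of the path.
Let $u_{-1}\in Q_1$ and $u_{L+1}\in Q_2$ be the cells opposite to them, and let $w_i,w_i'$ be the two remaining
cells of $Q_i$. With $\lambda=2\cos\frac{\pi}{L+3}$, put
\[
\rho=\lambda\sum_{r=-1}^{L+1}[u_r]
+\sum_{r=-1}^{L-1}\big(|u_r\rangle\langle u_{r+1}|+|u_{r+1}\rangle\langle u_r|\big)
+[w_1]+[w_1']+[w_2+w_2']\ .
\]
This is positive, because the path $u_{-1},\ldots,u_L$ has $L+2$ vertices and norm $\lambda$. Partial
transposition moves the entry on $u_{-1}u_0$ to $w_1w_1'$ and the entry on $w_2w_2'$ to $u_Lu_{L+1}$, and leaves
the others unchanged. So $\tilde\rho$ has the same form with the two ends exchanged, and it is positive too.

Now let $\gF$ be the whole path $u_{-1},\ldots,u_{L+1}$. A rectangle of the dumbbell is $Q_1$, $Q_2$, or lies in one row
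or column, and in each case it contains at most two vertices of $\gF$. Since
$\|\gF\|=2\cos\frac{\pi}{L+4}>\lambda$, the state is entangled.

\smallskip
(b)$\Rightarrow$(c). Take a component with a cycle, necessarily of length $4$. Let $K$ be a copy of $K_{2,3}$ in
it if there is one, and a $4$-cycle otherwise. We claim that no path with all edges and interior vertices outside
$K$ joins two distinct vertices $x,y$ of $K$. Suppose there is one, of length $h$.

If $x,y$ are on opposite sides, then $h\ge3$ because $K$ is complete, and a path of length $3$ in $K$ closes a cycle
of length at least $6$. If they are on the same side and $h\ge4$, a path of length $2$ in $K$ does the same.
If $h=2$ and that side has three vertices, a path of length $4$ in $K$ closes a $6$-cycle. If $h=2$ and that side
has two vertices, $K$ extends from $K_{2,2}$ to $K_{2,3}$ or from $K_{2,3}$ to $K_{2,4}$. Each case is a contradiction.

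Hence a cycle of the component that is not contained in $K$ meets $K$ in at most one vertex. Together with a shortest
path to $K$ and a $4$-cycle of $K$ through the end of that path, it would form a dumbbell. So all cycles lie in $K$.

\smallskip
(c)$\Rightarrow$(a). Condition (c) passes to subgraphs, so by local truncation we may take $G$ finite. We remove leaves
by subtracting product vectors, in the spirit of \cite{Kraus}. Let $\rho$ be PPT and let $u=(i,j)$ be the only cell in its
column. If $\rho_{uu}=0$, the cell can be dropped. Otherwise (\ref{rule}) gives
$\rho|u\rangle=|i\rangle\otimes|y\rangle$ for some $y$. Moreover
\[
\langle i',j'|\tilde\rho|i,j\rangle=\langle i,j'|\rho|i',j\rangle=\delta_{ii'}\,y_{j'}\ ,
\]
so $\tilde\rho|u\rangle=\rho|u\rangle$. The product operator $\sigma=[i]\otimes[y]/\rho_{uu}$ therefore satisfies
\[
\frac{\rho|u\rangle\langle u|\rho}{\rho_{uu}}=\sigma=\tilde\sigma
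=\frac{\tilde\rho|u\rangle\langle u|\tilde\rho}{\tilde\rho_{uu}}\ .
\]
By the Cauchy--Schwarz inequality, $\rho-\sigma$ is positive and PPT, and it is supported on
$G\setminus\{u\}$. A cell that is alone in its row is removed in the same way, transposing the second party
instead.

When no leaf is left, the graph is a union of copies of $K_{2,2}$ and $K_{2,3}$ with no common row or column.
By (\ref{rule}), the remaining state is the sum of its local projections on these copies. Each projection is PPT
in dimension at most $2\times3$, hence separable.
\end{pf}

For bosons, the relevant graph $G_S$ joins two local Fock vectors when their particle numbers add up to an
element of $S$.

\begin{stat}{Proposition 4}
The coherently exact sets are precisely the following, where $N$ is any non-negative integer unless restricted:
\begin{center}
\begin{tabular}{l|l}
$m\ge2$ & $S\subset\{0,N\}$ with $N\le N_*$\\
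$m=1,\ n\ge4$ & $S\subset\{0,N\}$\\
$m=1,\ n=3$ & $S\subset\{0,1,N\}$, except $S=\{0,1,2\}$\\
$m=1,\ n=2$ & $S\subset\{0,1,N\}$; \ $S\subset\{0,2,N\}$ with $N\ge5$; \ $S=\{2,4\}$\\
$m=n=1$ & those $S$ for which $\{(k,l):k+l\in S\}$ satisfies {\rm(c)}.
\end{tabular}
\end{center}
For $m=n=1$, these include every set with at most two elements, and no set containing $a<b<c$ with $c\le a+b$.
\end{stat}

\begin{pf}
We apply {\sl Proposition 3}, writing $A_k$ and $B_l$ also for their Fock bases. For $S=\{0,N\}$ with $N\ge1$, the components of
$G_S$ with edges are the complete graphs $A_k\times B_{N-k}$, $0<k<N$, and one tree. The tree consists of the stars $A_0\times B_N$ and
$A_N\times B_0$, joined by the vacuum cell. So this set is exact if $m=1$ or $N\le N_*$.

\smallskip
{\sl The case $m\ge2$.} By {\sl Proposition 2} we need $\max S\le N_*$. If $S$ contains $1\le a<b$, then
$A_1\times(B_{a-1}\cup B_{b-1})$ contains $K_{2,a+b}$, which forces $(a,b)=(1,2)$. In that case take
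$x_0\in A_0$, $x_1,x_2\in A_1$, $y_0\in B_0$ and $y_1,y_2\in B_1$. The cells $(x_i,y_j)$ with $i\ne j$ form a
$6$-cycle in $G_S$. Hence $S$ has at most one nonzero element.

\smallskip
{\sl The case $m=1$, $n\ge2$.} The columns in $B_l$ are adjacent to the rows $s-l$, with $s\in S$ and $s\ge l$.
If $b<c$ are in $S$, then $\{0,c-b\}\times B_b\subset G_S$, so exactness requires $\dim B_b\le3$. Every non-maximal
$b\in S$ thus satisfies $b=0$ if $n\ge4$, $b\le1$ if $n=3$, and $b\le2$ if $n=2$. A set with this property that is
missing from the list contains one of the following:
\begin{center}
\begin{tabular}{c|l|l}
$n$ & subset of $S$ & forbidden subgraph\\ \hline
3 & $\{0,1,2\}$ & $K_{2,4}=\{0,1\}\times(B_0\cup B_1)$\\
2 & $\{0,2,4\}$ & $K_{2,4}=\{0,2\}\times(B_0\cup B_2)$\\
2 & $\{2,3\}$ & dumbbell in $(\{0,1\}\times B_2)\cup(\{1,2\}\times B_1)$\\
2 & $\{1,2,N\}$, $N\ge4$ & dumbbell in $(\{0,N-2\}\times B_2)\cup(\{0,1\}\times B_1)$
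\end{tabular}
\end{center}

It remains to check the listed sets. Columns with more particles than the second largest element of $S$ have degree at
most one and can be ignored. For $\{0,1,N\}$ with $N\ge3$, $B_0$ is adjacent to the rows $0,1,N$ and $B_1$ to the rows $0,N-1$. All
cycles then lie in $\{0,N-1\}\times B_1=K_{2,n}$, where $n\le3$. For $\{0,1,2\}$ and $n=2$, they lie in
$\{0,1\}\times(B_0\cup B_1)=K_{2,3}$. For $\{1,2\}$ and $n=3$, they lie in $\{0,1\}\times B_1=K_{2,3}$.

Finally let $n=2$. For $\{0,2,N\}$ with $N\ge5$, the sets $B_0$, $B_1$, $B_2$ are adjacent to $\{0,2,N\}$, $\{1,N-1\}$,
$\{0,N-2\}$ respectively. For $\{2,4\}$ they are adjacent to $\{2,4\}$, $\{1,3\}$, $\{0,2\}$. In both cases the cycles form one
$K_{2,2}$ and one $K_{2,3}$, in different components.

\smallskip
{\sl The case $m=n=1$.} The criterion is {\sl Proposition 3} itself. For $S=\{a,b\}$, two rows share a column only if they
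differ by $|b-a|$, and then they share at most one. The largest row of a cycle could therefore not have two neighbours on it, so
$G_S$ is a forest. If $a<b<c\le a+b$ are in $S$, the alternating sequence of rows and columns
\[
a,\quad 0,\quad b,\quad c-b,\quad a+b-c,\quad c-a
\]
is a $6$-cycle, with consecutive sums $a,b,c,a,b,c$.
\end{pf}

\section{Applications and examples}

{\sl Corollary 1} covers, for instance, an $N$-boson state from which zero, one or two particles have been lost,
the number being unknown. Entanglement of any one mode with the others is then decided by partial transposition,
whatever $N$ and $M$ are.

For a double well the test can be written out in full. A mixture of two-mode states with $N-1$, $N$ and $N+1$ particles is
separable if and only if its $N\pm1$ components are diagonal in the Fock basis, its $N$-particle component is tridiagonal,
and
\begin{equation}
|\langle k+1,l|\rho|k,l+1\rangle|^2\le\langle k,l|\rho|k,l\rangle\,\langle k+1,l+1|\rho|k+1,l+1\rangle
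\end{equation}
for all $k+l=N-1$. These are just the conditions for $\tilde\rho\ge0$.

A small variance of $\hat N$ cannot replace the conditions on $S$. For $N\ge3$, take (\ref{rho4}) with $a=N-1$ and
$d=1$, and form the normalized state
\begin{equation}
(1-\epsilon)\,|N,0\rangle\langle N,0|+\epsilon\,\rho_4/9\ ,\qquad 0<\epsilon\le1\ .
\end{equation}
It is PPT, commutes with $\hat N$, and has number variance at most $4\epsilon$. It is entangled, since projecting the first
mode on at most two particles returns a multiple of $\rho_4$. Nevertheless, the entanglement that can escape the test is controlled by
the number distribution alone, with no dependence on the dimensions.

\begin{stat}{Corollary 2}
Let $m=1$ and let $S$ be incoherently exact. Let $\rho$ be any normalized PPT state commuting with $\hat N$, and let $p_s$
be the probability of finding $s$ particles. Put
\begin{equation}
\eta=\sum\min\big\{p_s,\ \sqrt{p_{s-d}\,p_{s+d}}\,\big\}\ ,
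\end{equation}
where the sum is over the progressions not contained in $S$. Then there is a normalized separable state $\sigma$ with
$\frac12\|\rho-\sigma\|_1\le4\eta$.
\end{stat}

\begin{pf}
We may assume $\eta<\infty$. For a square $Q$ of one of these progressions, let $X_Q$ be the block of $\rho$ between
$(k+d,l)$ and $(k,l+d)$. Let $\tau_Q$ be the operator (\ref{qubit}) on $Q$ with $X=-X_Q$,
$Y_0=Y_1=(X_QX_Q^\dagger)^{1/2}$ and $Z_0=Z_1=(X_Q^\dagger X_Q)^{1/2}$. It is separable by {\sl Lemma 2} and has trace
$4\|X_Q\|_1$.

A positive block matrix with diagonal blocks $Y,Z$ and off-diagonal block $X$ obeys $\|X\|_1^2\le\Tr Y\ \Tr Z$. Apply
this to $\rho$ and to $\tilde\rho$, and sum over the squares of one progression using the Cauchy--Schwarz inequality. This
bounds $\sum_Q\|X_Q\|_1$ by $p_s$ and by $\sqrt{p_{s-d}p_{s+d}}$, respectively. The sum $\tau$ of all the $\tau_Q$ therefore has trace
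at most $4\eta$.

The operator $\rho+\tau$ is PPT and has off-diagonal blocks only on edges of $\gR$, so it is separable by $(*)$. The state
$\sigma=(\rho+\tau)/(1+\Tr\tau)$ satisfies $\|\rho-\sigma\|_1\le2\,\Tr\tau$.
\end{pf}

For example, suppose that the particle number lies between $N-2$ and $N+2$, and that the two extreme values have total probability
$\epsilon$. Taking $S=\{N-1,N,N+1\}$ gives $\eta\le\sqrt{2\epsilon}+\epsilon/2$, uniformly in $N$ and $M$.

\section{Outlook}

At fixed particle number, partial transposition is conclusive for one mode against the rest because it forbids all
coherence between different local particle numbers. We have seen that it stays conclusive for larger classes of states, in
which such coherence is present, and we have found exactly where it ceases to be so. For every set $S$ that fails our
criteria, the proofs exhibit a PPT entangled state.

{\sl Proposition 3} makes no reference to bosons. It applies equally to spin systems with restricted magnetization, to
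lattices with bounded occupation numbers, and to any other constraint that is diagonal in a product basis. For such systems,
the analogue of {\sl Propositions 1} and {\sl 2}, with arbitrary degeneracies of the local charges, is not settled here.
Nor do we know the optimal dependence on the number distribution in {\sl Corollary 2}.

\end{document}
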